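\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defn}[prop]{Definition}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\gldim}{\operatorname{gl.dim}}
\newcommand{\repdim}{\operatorname{rep.dim}}
\newcommand{\derdim}{\operatorname{der.dim}}
\newcommand{\Db}{D^b(\Lambda)}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title{Monomial algebras of representation dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that the representation dimension of a finite dimensional monomial
algebra need not be at most three. If the zero products of paths through some vertex
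contain the incidence pattern of the Pappus configuration, then the representation
dimension is at least four and the bounded derived category has dimension two, the
largest value possible for a monomial algebra. This is the case for almost all
truncated local monomial algebras. Over every field, a quadratic monomial algebra
of global dimension two with radical cube zero is given whose representation
dimension is exactly four.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper is concerned with two measures of the complexity of the module category of
a monomial algebra, namely Auslander's representation dimension \cite{a} and Rouquier's
dimension of the bounded derived category \cite{r2}. The representation dimension is
always finite \cite{i}, and when it is at most three the finitistic dimension is
finite \cite{it}. Monomial algebras have finite finitistic dimension \cite{gkk}, and
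the bound three is known for many of them. It holds for hereditary algebras and
algebras with radical square zero \cite{a}, for special biserial algebras \cite{ehis},
for torsionless-finite algebras \cite{ri2}, and for monomial special multiserial
algebras \cite{s}. One is led to ask whether it holds for every monomial algebra. As
far as we know this question has been open, and we answer it in the negative.

The first algebras of representation dimension greater than three were the exterior
algebras \cite{r1}. Further examples come from tilting complexes on projective
varieties \cite{kk}. The work closest to ours is that of Oppermann, who obtained lower
bounds from families of modules over a polynomial ring \cite{o1} and showed that every
wild algebra has a one-point extension of representation dimension at least four
\cite{o2}. We use his method. It calls for a two-parameter family of modules on which
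the commutativity of the parameters is detected by $\Ext^2$, and a monomial algebra
has no commutativity relation with which to detect it. We supply one through the
classical fact that the theorem of Pappus expresses the commutative law by incidences
alone \cite{h}. An incidence says that the product of a vector and a covector is zero,
and this is a monomial relation.

We now describe the results. In Section \ref{survey} we collect the facts about
syzygies and dimensions that are needed later. These include the bound
$\derdim\Lambda\le 2$ for every monomial algebra $\Lambda$. In Section \ref{pappus} we
say that a monomial algebra $\Lambda=K\Gamma/I$ {\it contains a Pappus configuration}
if there are paths $p_P$ ending at one vertex and paths $q_l$ starting at that vertex,
indexed by the nine points $P$ and the nine lines $l$ of the configuration, such that
$p_Pq_l\in I$ exactly when $P$ lies on $l$. To such paths we attach a family of
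$\Lambda$-modules over the affine plane, and Proposition \ref{product} shows that the
two self-extensions given by the coordinate directions have nonzero product. Section
\ref{lower} contains the main result.

\vskip .2in
\noindent{\bf Theorem \ref{main}} {\em Let $\Lambda$ be a finite dimensional monomial
algebra over an arbitrary field. If $\Lambda$ contains a Pappus configuration, then
$\repdim\Lambda\ge 4$ and $\derdim\Lambda=2$.}
\vskip .2in

\noindent Corollary \ref{two-gen} gives a local example with two generators, and
Corollary \ref{generic} shows that the hypothesis holds for almost all truncated local
monomial algebras. In Section \ref{exact} we consider the algebra with three vertices
whose relations are just the incidences of the configuration, and prove in Theorem
\ref{four} that its representation dimension is exactly four. The paper closes with
some questions.

The following notation is used throughout. We let $K$ be a field, $\Gamma$ a finite
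quiver, and $J$ the ideal of the path algebra $K\Gamma$ generated by the arrows. Paths
are composed from left to right. A {\it monomial algebra} is a finite dimensional
algebra $\Lambda=K\Gamma/I$, where $I\subset J^2$ is generated by paths. Modules are
finitely generated right modules unless we say otherwise. The direct summands of finite
direct sums of copies of $M$ form the category $\add M$. The {\it representation
dimension} $\repdim\Lambda$ is the least value of $\gldim\End_\Lambda(M)$, where $M$
runs over the modules for which $\add M$ contains all projective and all injective
modules. Such an $M$ is called a {\it generator-cogenerator}.

Let $\Db$ be the bounded derived category of $\Lambda$-modules and let $G\in\Db$. Then
$\langle G\rangle_1$ consists of the summands of finite direct sums of shifts of $G$.
Inductively, $\langle G\rangle_{n+1}$ consists of the summands of the objects $Y$ for
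which there is a triangle $Y'\to Y\to Y''\to Y'[1]$ with $Y'\in\langle G\rangle_n$ and
$Y''\in\langle G\rangle_1$. By the octahedral axiom, one obtains the same category if
the roles of $Y'$ and $Y''$ are exchanged. The {\it derived dimension} $\derdim\Lambda$
is the least $n$ such that $\langle G\rangle_{n+1}=\Db$ for some $G$.

\section{Syzygies and dimensions}\label{survey}

Nothing in this section is new. We state the results in the form in which they will be
applied, and include the short arguments. The first is due to Auslander; see also
\cite{ehis}.

\begin{prop}[\cite{a}]\label{auslander}
Let $M$ be a generator-cogenerator over a finite dimensional algebra $\Lambda$, and
suppose that $\gldim\End_\Lambda(M)\le 3$. Then for each $\Lambda$-module $X$ there is
an exact sequence $0\to M_1\to M_0\to X\to 0$ with $M_0,M_1\in\add M$. In particular,
every $\Lambda$-module lies in $\langle M\rangle_2$.
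\end{prop}

If $\Lambda=K\Gamma/I$ is monomial, we call the right ideals $p\Lambda$, for $p$ a path
not in $I$, the {\it path modules}. Paths of length zero are allowed. There are only
finitely many path modules, and Zimmermann-Huisgen showed that they account for all
second syzygies.

\begin{prop}[\cite{z}]\label{syzygy}
Over a monomial algebra, the kernel of a homomorphism between projective modules is
isomorphic to a direct sum of path modules.
\end{prop}

The usual filtration of a complex by its cycles, as in \cite{kk}, now gives an upper
bound.

\begin{cor}\label{upper}
If $\Lambda$ is a monomial algebra, then $\derdim\Lambda\le2$.
\end{cor}

\begin{proof}
Let $G$ be the direct sum of the path modules. Represent an object of $\Db$ by a
complex $Q$ of projective modules that is bounded above and exact in degrees at most
$a$. Its modules of cycles $Z^i$ lie in $\add G$ by Proposition \ref{syzygy}. The
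complex $Q$ is quasi-isomorphic to the bounded complex
\[Y\colon\quad 0\to Z^a\to Q^a\to Q^{a+1}\to\cdots .\]
The modules $Z^i\subset Q^i$, for $i\ge a$, form a subcomplex $Z$ of $Y$ with zero
differential, so $Z\in\langle G\rangle_1$. The quotient $Y/Z$ also has zero
differential. Its terms are $Z^a$ and the modules $Q^i/Z^i$, and each of these lies in
$\langle G\rangle_2$. Hence $Y\in\langle G\rangle_3$.
\end{proof}

A morphism $f\colon X\to Y$ in $\Db$ is called a {\it $G$-ghost} if $fu=0$ for every
integer $i$ and every $u\colon G[i]\to X$. We need the following case of the ghost
lemma; see \cite{r2}.

\begin{lemma}\label{ghost}
If $f\colon X\to Y$ and $g\colon Y\to Z$ are $G$-ghosts and $X\in\langle G\rangle_2$,
then $gf=0$.
\end{lemma}

\begin{proof}
There are a split epimorphism $\pi\colon W\to X$ and a triangle $G'\to W\to G''\to
G'[1]$ with $G',G''\in\langle G\rangle_1$. Since $f\pi$ vanishes on $G'$, it factors
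through a morphism $G''\to Y$, and this morphism is annihilated by $g$. Thus $gf\pi=0$,
and so $gf=0$.
\end{proof}

Finally, we recall Iyama's construction, with the bound in the form given by Ringel.
For a module $X$, let $\gamma X$ be the sum of the images of the endomorphisms in
$\rad\End_\Lambda(X)$. It is computed one indecomposable summand $N$ at a time: the part
of $\gamma X$ in $N$ is the sum of the images of all non-isomorphisms from
indecomposable summands of $X$ to $N$.

\begin{prop}[\cite{i,ri1}]\label{iyama}
Let $X_0$ be a module over a finite dimensional algebra $\Lambda$, and let
$X_{i+1}=\gamma X_i$. If $X_d=0$ and $M=\bigoplus_{i<d}X_i$, then
$\gldim\End_\Lambda(M)\le d$.
\end{prop}

\begin{proof}
Define the level of an indecomposable $N\in\add M$ to be the largest $i$ with
$N\in\add X_i$, and let $N'\subset N$ be the corresponding summand of $X_{i+1}$. An
indecomposable $U\in\add M$ of level at least $i$ is a quotient of a module in $\add
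X_i$, so every non-isomorphism $U\to N$ has image in $N'$. Hence the cokernel of
$\Hom_\Lambda(M,N')\to\Hom_\Lambda(M,N)$ has projective dimension at most one, and the
composition factors of its radical correspond to modules of level less than $i$. By
induction on $i$, the simple $\End_\Lambda(M)$-module corresponding to $N$ has
projective dimension at most $i+1$.
\end{proof}

\section{The Pappus configuration}\label{pappus}

For the rest of the paper we let $R=K[x,y]$, with partial derivatives $\partial_x$ and
$\partial_y$. These are applied to vectors and matrices entry by entry. The nine
{\it points} are the following row vectors in $R^3$.
\[
\begin{array}{lll}
A_1=(x,1,1), & A_2=(1,y,1), & A_3=(xy,xy,1),\\
B_1=(1,1,1), & B_2=(xy,y,1), & B_3=(x,xy,1),\\
C_1=(1,0,0), & C_2=(0,1,0), & C_3=(0,0,1).
\end{array}
\]
The nine {\it lines} are the column vectors $l_1,\dots,l_9$ of the table below. In the
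row of a line $l$ we list three points $P$. For these we write $P\in l$, and next to each
we give a coefficient $\sigma(P,l)\in R$.
\[
\begin{array}{c|c|lr|lr|lr}
 & \mbox{transpose} & P&\sigma & P&\sigma & P&\sigma\\ \hline
l_1&(0,1,-1)  &A_1&-xy&B_1& xy&C_1&xy(x-1)\\
l_2&(0,1,-y)  &A_2&-x &B_2& x &C_1&x(1-xy)\\
l_3&(0,1,-xy) &A_3&-1 &B_3& 1 &C_1&x(y-1)\\ \hline
l_4&(1,0,-1)  &A_2& xy&B_1&-xy&C_2&xy(1-y)\\
l_5&(1,0,-x)  &A_1& y &B_3&-y &C_2&y(xy-1)\\
l_6&(1,0,-xy) &A_3& 1 &B_2&-1 &C_2&y(1-x)\\ \hline
l_7&(-1,1,0)  &A_3& 1 &B_1&-xy&C_3&xy-1\\
l_8&(-y,1,0)  &A_2& x &B_3&-1 &C_3&1-x\\
l_9&(-1,x,0)  &A_1& y &B_2&-1 &C_3&1-y
\end{array}
\]
Each point lies on three lines, and two points lie on at most one common line. These
$27$ incidences form the Pappus configuration. Parts (2) and (3) of the next lemma are an
infinitesimal form of the theorem of Pappus; in the language of rigidity theory, they
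say that $\sigma$ is a self-stress.

\begin{lemma}\label{stress}
The following identities hold over $R$.
\begin{enumerate}
\item If $P\in l$, then $Pl=0$.
\item For each line $l$, we have $\sum_{P\in l}\sigma(P,l)P=0$.
\item For each point $P$, we have $\sum_{l\ni P}\sigma(P,l)\,l=0$.
\item $\sum_{P\in l}\sigma(P,l)(\partial_yP)(\partial_xl)=-1$, where the sum is over
all $27$ incidences.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are read off from the table, one row at a time. For the points $A_i$
and $B_i$, part (3) consists of the identities
\[
\begin{array}{lll}
xy\,l_1=y\,l_5+y\,l_9,\quad & x\,l_2=xy\,l_4+x\,l_8,\quad & l_3=l_6+l_7,\\
xy\,l_1=xy\,l_4+xy\,l_7,\quad & x\,l_2=l_6+l_9, & l_3=y\,l_5+l_8.
\end{array}
\]
For $C_1$, the three coefficients have sum zero, and they still have sum zero after
multiplication by $1$, $y$, $xy$, respectively. For $C_2$ the same is true with the
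multipliers $1$, $x$, $xy$. For $C_3$ we have
\[(xy-1)(-1,1,0)+(1-x)(-y,1,0)+(1-y)(-1,x,0)=0.\]

For (4), note that the third entry of $\partial_yP$ is zero for every point $P$, while
$l_9$ is the only line whose first two entries involve $x$. Of the points on $l_9$, only
$B_2$ involves $y$. Since $\partial_yB_2=(x,1,0)$ and $\partial_xl_9$ is the transpose of
$(0,1,0)$, the sum equals $\sigma(B_2,l_9)=-1$.
\end{proof}

\begin{defn}\label{def}
A monomial algebra $\Lambda=K\Gamma/I$ {\em contains a Pappus configuration} if there
are a vertex $v$, a path $p_P$ ending at $v$ for each point $P$, and a path $q_l$
starting at $v$ for each line $l$, such that
\[p_Pq_l\in I\quad\mbox{if and only if}\quad P\in l.\]
\end{defn}

The paths in this definition may have arrows in common, and the products $p_Pq_l$ need
not be minimal relations. Each point misses some line and each line misses some point,
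so no $p_P$ or $q_l$ lies in $I$. Since each point also lies on a line, and each line
contains a point, all of these paths have positive length.

Fix such an algebra and such paths for the remainder of this section and the next. We
construct a free $R$-module $L$ of finite rank with an $R$-linear right action of
$\Lambda$. Its basis consists of the following elements, each of which has a vertex and
a degree.
\begin{enumerate}
\item[(a)] Elements $c_1,c_2,c_3$, of degree $0$, at the vertex $v$.
\item[(b)] For each point $P$, with $p_P=\alpha_1\cdots\alpha_r$, elements $u_{P,i}$
for $1\le i\le r$. The element $u_{P,i}$ has degree $i-r-1$ and lies at the origin of
the arrow $\alpha_i$.
\item[(c)] For each line $l$, with $q_l=\beta_1\cdots\beta_s$, elements $w_{l,j}$ for
$1\le j\le s$. The element $w_{l,j}$ has degree $j$ and lies at the terminus of the
arrow $\beta_j$.
\end{enumerate}
Write $P^k$ and $l^k$ for the $k$-th entries of $P$ and $l$. The arrows act by
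\[
\begin{array}{ll}
u_{P,i}\,\alpha_i=u_{P,i+1}\quad(i<r),\qquad& u_{P,r}\,\alpha_r=\sum_kP^kc_k,\\[2pt]
w_{l,j}\,\beta_{j+1}=w_{l,j+1}\quad(j<s),\qquad& c_k\,\beta=\sum_l l^kw_{l,1},
\end{array}
\]
where the last sum is over the lines $l$ such that $q_l$ begins with the arrow $\beta$.
All other products of a basis element and an arrow are zero. This makes $L$ a
$K\Gamma$-module on which every arrow raises the degree by one.

For $\lambda\in K\Gamma$, let $L(\lambda)$ be the matrix of $\lambda$ acting on row
vectors, so that $L(\lambda\mu)=L(\lambda)L(\mu)$. We write $u_P$ for $u_{P,1}$ and
$w_l$ for the last of the elements $w_{l,j}$.

\begin{lemma}\label{module}
The ideal $I$ annihilates $L$. The row of $L(p_P)$ indexed by $u_P$ has the entries of
$P$ in the columns $c_1,c_2,c_3$, and zeros elsewhere. The column of $L(q_l)$ indexed by
$w_l$ has the entries of $l$ in the rows $c_1,c_2,c_3$, and zeros elsewhere.
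\end{lemma}

\begin{proof}
Let $\pi$ be a path of positive length, and suppose that $L(\pi)$ has a nonzero entry.
If this entry is in a row $u_{P,i}$ and a column $w_{l,j}$, then $\pi$ is a subpath of
$p_Pq_l$ and the entry is $Pl$. By Lemma \ref{stress}(1) we have $P\notin l$, so
$p_Pq_l\notin I$, and hence $\pi\notin I$. For an entry in any other position, $\pi$ is
a subpath of some $p_P$ or some $q_l$, and again $\pi\notin I$. Since $I$ is spanned by
paths, it annihilates $L$.

The assertion about $L(p_P)$ follows from the definition. For $L(q_l)$, the degree of
$w_l$ is the length of $q_l$, so only the basis elements of degree $0$ contribute to
this column.
\end{proof}

Let $\fm$ be a maximal ideal of $R$. Then $F=R/\fm$ is a finite extension of $K$, and
$X=L/\fm L$ is a finite dimensional $\Lambda$-module. We use a bar for reduction modulo
$\fm$. For $\partial\in\{\partial_x,\partial_y\}$, let $X^\partial$ be the space
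$X\oplus X$ with $\lambda\in\Lambda$ acting by
\[\begin{pmatrix}\overline{L(\lambda)}&\overline{\partial L(\lambda)}\\
0&\overline{L(\lambda)}\end{pmatrix}.\]
By the Leibniz rule this is a $\Lambda$-module. The inclusion of the second summand and
the projection onto the first give an exact sequence
\[0\to X\to X^\partial\to X\to 0.\]
We denote its class by $\eta_x$ or $\eta_y$, according to the choice of $\partial$, and
regard it as a morphism $X\to X[1]$ in $\Db$. The Leibniz rule also shows that
\[(*)\qquad\qquad L\to X^\partial,\qquad z\mapsto(\overline z,\overline{\partial z}),\]
is a homomorphism of $\Lambda$-modules. It lifts the reduction map $L\to X$.

\begin{prop}\label{product}
If $F$ is separable over $K$, then $\eta_x[1]\circ\eta_y\ne0$ in $\Ext^2_\Lambda(X,X)$.
\end{prop}

\begin{proof}
Suppose that the product is zero. The sequence
\[\Ext^1_\Lambda(X,X^{\partial_x})\to\Ext^1_\Lambda(X,X)\to\Ext^2_\Lambda(X,X)\]
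is exact, and its second map is composition with $\eta_x[1]$. So there is an extension
$0\to X^{\partial_x}\to Y\to X\to0$ whose pushout along $X^{\partial_x}\to X$ is
$\eta_y$. Choosing a $K$-linear splitting, we may identify $Y$ with $X\oplus X\oplus X$
in such a way that each $\lambda\in\Lambda$ acts by
\[\begin{pmatrix}
\overline{L(\lambda)}&\overline{\partial_yL(\lambda)}&T(\lambda)\\
0&\overline{L(\lambda)}&\overline{\partial_xL(\lambda)}\\
0&0&\overline{L(\lambda)}
\end{pmatrix}\]
for some $K$-linear map $T(\lambda)\colon X\to X$. Here, and in the rest of the proof,
linear maps act on the right.

Let $P\in l$. Since $p_Pq_l=0$ in $\Lambda$, the upper right corner of the product of
the matrices of $p_P$ and $q_l$ is zero. That is,
\[\overline{L(p_P)}\,T(q_l)+\overline{\partial_yL(p_P)}\;\overline{\partial_xL(q_l)}
+T(p_P)\,\overline{L(q_l)}=0.\]
Let $\phi_P\colon F\to F^3$ be the component of $T(p_P)$ from $Fu_P$ to
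$Fc_1\oplus Fc_2\oplus Fc_3$, and let $\psi_l\colon F^3\to F$ be the component of
$T(q_l)$ from $Fc_1\oplus Fc_2\oplus Fc_3$ to $Fw_l$. Note that $\phi_P$ does not depend
on $l$, and $\psi_l$ does not depend on $P$. By Lemma \ref{module}, the component of the
last equation from $Fu_P$ to $Fw_l$ is
\[(**)\qquad\qquad \overline P\,\psi_l+\overline{(\partial_yP)(\partial_xl)}
+\phi_P\,\overline l=0.\]
This is an equation in $\End_K(F)$.

Now let $f\in F$. Compose $(**)$ with multiplication by $f\,\overline{\sigma(P,l)}$, take
the trace over $K$, and sum over all incidences. Since the trace is invariant under
cyclic permutations, the first terms contribute
\[\sum_l\Tr_K\Bigl(f\,\Bigl(\sum_{P\in l}\overline{\sigma(P,l)P}\Bigr)\psi_l\Bigr),\]
which is zero by Lemma \ref{stress}(2). The third terms contribute
\[\sum_P\Tr_K\Bigl(\phi_P\Bigl(\sum_{l\ni P}\overline{\sigma(P,l)\,l}\Bigr)f\Bigr),\]
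which is zero by Lemma \ref{stress}(3). By Lemma \ref{stress}(4), the middle terms
contribute $-\Tr_{F/K}(f)$. Thus $\Tr_{F/K}(f)=0$ for all $f\in F$, which contradicts
separability.
\end{proof}

\section{Monomial algebras containing a Pappus configuration}\label{lower}

We keep the notation of Section \ref{pappus}. Following Rouquier \cite{r1} and Oppermann
\cite{o1}, we use generic freeness to show that, for a general point of the plane, the
classes $\eta_x$ and $\eta_y$ are ghosts. Proposition \ref{syzygy} lets us treat all
degrees at once, even when $\Lambda$ has infinite global dimension and $K$ is countable.

\begin{lemma}\label{lift}
For each $G\in\Db$ there is a maximal ideal $\fm$ of $R$ such that $R/\fm$ is separable
over $K$ and such that $\eta_x$ and $\eta_y$ are $G$-ghosts.
\end{lemma}

\begin{proof}
Let $Q$ be a minimal projective resolution of $G$, with differentials
$d^{i-1}\colon Q^{i-1}\to Q^i$. These induce maps
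\[\delta_i\colon\Hom_\Lambda(Q^i,L)\to\Hom_\Lambda(Q^{i-1},L)\]
between free $R$-modules of finite rank. For $i$ large, $Q^i$ and $Q^{i-1}$ are zero.
For $i$ sufficiently negative, $d^{i-1}$ is a minimal projective presentation of
$\ker d^{i+1}$. By Proposition \ref{syzygy}, it is then isomorphic to a direct sum of
minimal projective presentations of path modules. It follows that there is a finite set
of finitely generated $R$-modules such that the cokernel of every $\delta_i$ is a direct
sum of modules from this set.

Choose $0\ne h\in R$ such that all the modules in the set become free over $R[h^{-1}]$.
There is a maximal ideal $\fm$ with $h\notin\fm$ and with separable residue field $F$.
Indeed, if $K$ is infinite we may take a $K$-rational point at which $h$ does not vanish,
and if $K$ is finite then every residue field is separable.

After localization at $\fm$, each $\delta_i$ is a map of free modules with free
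cokernel. Therefore $\ker\delta_i$ maps onto $\ker(\delta_i\otimes_RF)$. Since the $Q^i$
are finitely generated projective modules, $\delta_i\otimes_RF$ is the map
$\Hom_\Lambda(Q^i,X)\to\Hom_\Lambda(Q^{i-1},X)$ induced by $d^{i-1}$.

A morphism $u\colon G[i]\to X$ in $\Db$ is represented by a homomorphism
$f\colon Q^i\to X$ with $fd^{i-1}=0$. By the previous paragraph, $f$ lifts to a
homomorphism $f'\colon Q^i\to L$ with $f'd^{i-1}=0$. Composing $f'$ with $(*)$, we see
that $u$ factors through $X^\partial\to X$, for $\partial=\partial_x$ and for
$\partial=\partial_y$. Hence $\eta_xu=0$ and $\eta_yu=0$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $\Lambda$ be a finite dimensional monomial algebra over an arbitrary field. If
$\Lambda$ contains a Pappus configuration, then $\repdim\Lambda\ge4$ and
$\derdim\Lambda=2$.
\end{thm}

\begin{proof}
Let $G\in\Db$, choose $\fm$ as in Lemma \ref{lift}, and let $X=L/\fm L$. Then $\eta_y$
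and $\eta_x[1]$ are $G$-ghosts, and their composition is nonzero by Proposition
\ref{product}. By Lemma \ref{ghost}, the module $X$ does not lie in $\langle
G\rangle_2$.

Since $G$ was arbitrary, $\derdim\Lambda\ge2$, and equality follows from Corollary
\ref{upper}. If we take $G$ to be a generator-cogenerator, then Proposition
\ref{auslander} shows that $\gldim\End_\Lambda(G)\ge4$.
\end{proof}

The hypothesis of the theorem is easy to satisfy. Let $n,d\ge2$, and let $\rho$ be a set
of words of length $d$ in $x_1,\dots,x_n$. We call
\[\Lambda_\rho=K\langle x_1,\dots,x_n\rangle/(\langle\rho\rangle+J^{d+1})\]
a {\it truncated local monomial algebra}. A word of length $d$ is zero in $\Lambda_\rho$
if and only if it belongs to $\rho$.

\begin{cor}\label{two-gen}
Over every field there is a local monomial algebra with two generators that has
representation dimension at least four and derived dimension two.
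\end{cor}

\begin{proof}
Let $n=2$ and $d=8$. Of the sixteen words of length four, choose nine distinct words
$p_P$ and nine distinct words $q_l$. The $81$ products $p_Pq_l$ are distinct. If
$\rho=\{p_Pq_l\mid P\in l\}$, then $\Lambda_\rho$ contains a Pappus configuration.
\end{proof}

\begin{cor}\label{generic}
Let $n,d\ge 2$, and let $N$ be the integer part of $n^{\lfloor d/2\rfloor}/9$. Among all
sets $\rho$ of words of length $d$ in $n$ letters, the proportion for which
$\repdim\Lambda_\rho\ge4$ and $\derdim\Lambda_\rho=2$ is at least
$1-(1-2^{-81})^{N^2}$. In particular, it tends to $1$ as $n^d$ tends to infinity.
\end{cor}

\begin{proof}
Choose $N$ disjoint sets of nine words of length $\lfloor d/2\rfloor$, and index each of
them by the points. Choose $N$ disjoint sets of nine words of length $\lceil d/2\rceil$,
and index each of them by the lines. A set of the first kind and a set of the second
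kind give $81$ products, and the $N^2$ blocks of products obtained in this way are
disjoint. If $\rho$ is chosen uniformly at random, then it meets a given block in exactly
the $27$ incident products with probability $2^{-81}$, and these $N^2$ events are
independent. When one of them occurs, Theorem \ref{main} applies.
\end{proof}

\section{A monomial algebra of representation dimension four}\label{exact}

Let $\Gamma$ be the quiver with vertices $1,2,3$, an arrow $a_P\colon1\to2$ for each
point $P$, and an arrow $b_l\colon2\to3$ for each line $l$. We set
\[\Pi=K\Gamma/\langle a_Pb_l\mid P\in l\rangle.\]
This is a quadratic monomial algebra of dimension $3+18+54=75$, and the cube of its
radical is zero. We write $S_i$, $e_i\Pi$ and $I_i$ for the simple, the indecomposable
projective and the indecomposable injective module at the vertex $i$. Thus $e_3\Pi=S_3$
and $I_1=S_1$. The radical of $e_2\Pi$ is $S_3^9$. The radical of $e_1\Pi$ is the direct
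sum of the nine path modules $U_P=a_P\Pi$, and $U_P$ is the quotient of $e_2\Pi$ by the
span of the three arrows $b_l$ with $P\in l$. It follows that $\gldim\Pi=2$.

\begin{thm}\label{four}
Over every field, $\repdim\Pi=4$ and $\derdim\Pi=2$.
\end{thm}

\begin{proof}
The arrows of $\Gamma$ form a Pappus configuration in $\Pi$. By Theorem \ref{main}, it
only remains to show that $\repdim\Pi\le4$. Let $X_0$ be the direct sum of the
indecomposable projective and injective modules, and let $X_{i+1}=\gamma X_i$. By
Proposition \ref{iyama}, it is enough to prove that $X_4=0$.

We first make some observations. Since each line misses a point, $I_3$ is generated at the
vertex $1$, and so are $I_2$ and $I_1$. Hence no injective module has a nonzero map to a
module that vanishes at the vertex $1$. The radical $N$ of $I_3$ has dimension vector
$(0,9,1)$, socle $S_3$, and top $S_2^9$. The modules $U_P$, $N$, $I_i$ and $S_i$ all have
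endomorphism ring $K$. If $P\ne P'$, then some line contains $P'$ and not $P$, and
therefore $\Hom_\Pi(U_{P'},U_P)=0$.

In passing from $X_0$ to $X_1$, each projective summand is replaced by its radical. The
injective summands are unchanged, because they are not projective and are generated by
the projective modules. So the indecomposable summands of $X_1$ are
\[U_P,\quad S_3,\quad I_3,\quad I_2,\quad S_1.\]

We next compute $X_2$. The only other summand of $X_1$ with a nonzero map to $U_P$ is
$S_3$, so $U_P$ is replaced by its socle $S_3^6$. No other summand has a nonzero map to
$S_3$. The modules $I_2$ and $S_1$ have no nonzero map to $I_3$, and the images of the
maps from $S_3$ and the $U_P$ to $I_3$ lie in $N$. They span $N$: if $P\notin l$, there is
a map $U_P\to I_3$ sending $a_P$ to the basis vector dual to $b_l$. The maps $I_3\to I_2$
are dual to the right multiplications $\Pi e_2\to\Pi e_3$ by linear combinations of the
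$b_l$. These have no common kernel, since each point misses a line, and so the images of
the maps $I_3\to I_2$ span $I_2$. Finally, $S_1$ is a quotient of $I_2$. Thus the
indecomposable summands of $X_2$ are
\[S_3,\quad N,\quad I_2,\quad S_1.\]

Among these four modules, the only nonzero maps between different ones are the maps
$S_3\to N$, with image $S_3$, the maps $N\to I_2$, with image $S_2$, and the maps
$I_2\to S_1$. Hence $X_3$ is semisimple, and $X_4=0$.
\end{proof}

The next theorem gathers what has been proved.

\begin{thm}\label{summary}
Let $K$ be any field. Then the following statements hold.
\begin{enumerate}
\item There is a quadratic monomial $K$-algebra of global dimension two, with radical
cube zero, whose representation dimension is four.
\item The largest derived dimension of a monomial $K$-algebra is two.
\item Every monomial $K$-algebra containing a Pappus configuration has derived dimension
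two and representation dimension at least four.
\end{enumerate}
In {\rm(1)}, neither the global dimension nor the Loewy length can be lowered.
\end{thm}

\begin{proof}
Part (1) is Theorem \ref{four}, part (2) follows from that theorem and Corollary
\ref{upper}, and part (3) is Theorem \ref{main}. The last assertion holds because
hereditary algebras and algebras with radical square zero have representation dimension
at most three \cite{a}.
\end{proof}

Definition \ref{def} gives a sufficient condition only, and we have not tried to minimize
the number of arrows. This leaves some questions.

\vskip .1in
\noindent{\bf Questions}: Let $\Lambda=K\Gamma/I$ be a monomial algebra.
\begin{enumerate}
\item[(i)] Can the condition $\repdim\Lambda\le3$ be characterized by the pattern of zero
products of paths through the vertices of $\Gamma$?
\item[(ii)] Does $\derdim\Lambda\le1$ imply that $\repdim\Lambda\le3$?
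\item[(iii)] For a fixed quiver and a fixed set of paths generating $I$, can
$\repdim\Lambda$ depend on the characteristic of $K$?
\end{enumerate}

\end{document}
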